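\documentclass[12pt, leqno]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rank}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\title{A square root barrier for parametrizations of algebras and ideal classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spaces of forms parametrize the algebras of rank three, four and five, and the ideal classes of order three in quadratic algebras. For large rank, or for ideal classes of large prime order $\ell$, the known constructions give only about the square root of the expected number of objects. We show that this barrier is geometric. A parametrization of ideal classes of order $\ell$, in any number of variables and of any degree, reaches at most $1/2+o(1)$ of the moduli over $\P^1$ as $\ell\to\infty$, provided that its rank $\ell$ algebra is locally monogenic in codimension two. The constant $1/2$ is sharp, and there is an explicit loss for every $\ell\geq 7$. With no hypothesis in codimension two, we prove the same barrier for irredundant parametrizations of rank $n$ algebras in $o(n\log n)$ variables.
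\end{abstract}

\section{Introduction}

\subsection{Definitions and main result}

We work over $\C$. Let $G$ be a finite group generated by a conjugacy class of involutions, which we call \emph{reflections}. Our examples are $S_n$, for $n\geq 3$, with its transpositions, and the dihedral group
$$D_\ell=\langle \sigma,\iota \mid \sigma^\ell=\iota^2=(\sigma\iota)^2=1\rangle$$
for an odd prime $\ell$. A \emph{$G$-cover} of a smooth variety $S$ is a finite Galois morphism $\pi:X\to S$ with group $G$, where $X$ is a normal variety and the inertia group of every ramified divisor is generated by a reflection. Its \emph{discriminant} is the reduced branch divisor.

The Galois closure of a rank $n$ algebra with group $S_n$ and squarefree discriminant is an $S_n$-cover. A $D_\ell$-cover is the Galois closure of the rank $\ell$ algebra $(\pi_*\O_X)^\iota$, and it gives a quadratic resolvent algebra with an ideal class killed by $\ell$ (see Section~\ref{S:dihedral}). We call a $D_\ell$-cover \emph{monogenic in codimension two} if this rank $\ell$ algebra is locally generated by one element outside a closed set of codimension at least three. The cubic algebra of the universal binary cubic form has this property. So does any $D_\ell$-cover whose discriminant has only double points in codimension two.

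A \emph{family of $G$-covers of $\P^1$} is a $G$-cover of $\P^1\times Z$ whose discriminant has some degree $b>0$ on the fibers over $Z$. Its \emph{number of moduli} $k$ is the dimension of the image of the map $Z\dashrightarrow\P^b$ that records the branch points. Only finitely many covers share their branch points, so a complete family has $k=b$. In the analogy with number fields, $k$ moduli correspond to $X^{k/b}$ fields of discriminant up to $X$.

Our main result bounds the moduli of dihedral covers that move in rational pencils.

\begin{theorem}\label{T:main}
Let $T$ be a smooth variety. Consider a $D_\ell$-cover of $\P^1\times\P^1\times T$ that is monogenic in codimension two and whose discriminant has bidegree $(b,m)$, with $b,m>0$. Let $k$ be its number of moduli as a family over $Z=\P^1\times T$. Then
\begin{equation}\label{E:first}
k\leq \frac{7\ell+1}{8\ell-4}\,b+1.
\end{equation}
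Moreover, for every integer $r\geq 2$ with $r^{3r}\leq \ell$,
\begin{equation}\label{E:second}
k\leq \Big(\frac12+\frac5r\Big)b+r.
\end{equation}
\end{theorem}

Every space of forms produces such pencils. For $G=S_n$ or $D_\ell$, a \emph{parametrization} is a $G$-cover of $\A^N$ whose discriminant $\Delta(t_1,\dots,t_N)$ is homogeneous of degree $D>0$ for some positive integer weights $w_1,\dots,w_N$. If we replace each $t_i$ by a general binary form of degree $w_ie$, we obtain a family of $G$-covers of $\P^1$ with $De$ branch points. Let $k(e)$ be its number of moduli. The \emph{exponent} of the parametrization is
$$\beta=\limsup_{e\to\infty}\frac{k(e)}{De}.$$
Binary cubic forms and pairs of ternary quadratic forms have exponent $1$.

\begin{corollary}\label{C:dihedral}
A parametrization for $D_\ell$ that is monogenic in codimension two has exponent at most $(7\ell+1)/(8\ell-4)$, which is less than $1$ for $\ell\geq 7$. The supremum $\beta_\ell$ of the exponents of all such parametrizations satisfies
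$$\frac12+\frac1\ell\leq\beta_\ell\leq\frac12+O\Big(\frac{\log\log\ell}{\log\ell}\Big).$$
\end{corollary}

One step of the proof applies to every $G$ and needs no hypothesis in codimension two.

\begin{theorem}\label{T:few}
Fix an \'etale $G$-cover of an open subset of $\A^r$, and assume $|G|\geq 8^r$. Suppose that a family of $G$-covers of $\P^1$ is generically pulled back from it along rational functions $t_1,\dots,t_r$ of degrees at most $e_1,\dots,e_r$ on $\P^1$. Then
$$k\leq \frac b2+3|G|^{-1/r}(e_1+\dots+e_r)+r.$$
\end{theorem}

The substitutions in Theorem~\ref{T:few} need not be general. For example, they may be chosen to make the discriminant divisible by a large square. Every parametrization has $\beta\leq\sum w_i/D$, and we call it \emph{irredundant} if equality holds.

\begin{corollary}\label{C:few}
A parametrization in $N$ variables with $|G|\geq 8^N$ has
$$\beta\leq \frac12+3|G|^{-1/N}\,\frac{w_1+\dots+w_N}{D}.$$
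If it is irredundant, then $\beta\leq (2-6|G|^{-1/N})^{-1}$. For $G=S_n$ the last bound is $1/2+o(1)$ when $N=o(n\log n)$, and $1/2+O(1/n)$ when $N\leq n+1$.
\end{corollary}

\begin{remark}
These results limit a method of construction. They do not bound the number of fields whose class number is divisible by $\ell$, which is expected to be a positive proportion. For a parametrization defined over $\Z$, the box $|t_i|\leq X^{w_i/D}$ contains about $X^{\sum w_i/D}$ integer points, each with $|\Delta|\ll X$. In the irredundant case this count is $X^\beta$.

Two natural statements remain unproved here. We cannot remove the monogenic hypothesis from Theorem~\ref{T:main} (see Remark~\ref{R:limit}), and we cannot remove the bound on the number of variables for $S_n$.
\end{remark}

\subsection{Background and previous work}

Delone and Faddeev \cite{DF} described cubic rings by binary cubic forms, and Bhargava \cite{B3,B4} found the spaces of forms that describe quartic and quintic rings with their resolvents. Casnati and Ekedahl \cite{CE} treated Gorenstein covers of degrees three and four, and Wood \cite{W} extended the quartic correspondence to every base scheme. These spaces underlie the asymptotic counts of fields of degree at most five, and the theorem of Davenport and Heilbronn \cite{DH} on $3$-torsion in class groups of quadratic fields. They are prehomogeneous, and the list of Wright and Yukie \cite{WY} of such spaces stops at degree five. That list leaves open how much a parametrization without a large symmetry group could achieve.

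The known constructions all approach the exponent $1/2$. Using binary $n$-ic forms, Bhargava, Shankar and Wang \cite{BSW} found $\gg X^{1/2+1/(n-1)}$ fields with group $S_n$ and discriminant up to $X$. Nagell \cite{Na} constructed ideal classes of order $\ell$ in imaginary quadratic fields by writing the discriminant in terms of a square minus an $\ell$th power. Murty \cite{Mu} obtained $\gg X^{1/2+1/\ell}$ fields in this way, and Soundararajan \cite{So} raised this to $X^{1/2+3/(2\ell+2)-\epsilon}$. Cardon and Murty \cite{CM} treated function fields. Over large finite fields the expected order of magnitude is known by topological methods \cite{EVW}, which do not construct the covers. We know of no earlier result showing that the exponent $1/2$ is forced.

We use several ideas from elsewhere. The structure of dihedral covers was studied by Tokunaga \cite{To} and by Catanese and Perroni \cite{CP}, whose simple dihedral covers are our local model. The squaring map in Lemma~\ref{L:chern} is a case of Gauss composition over a base \cite{WG}. Lemma~\ref{L:bog} is a form of the Schwarzenberger--Bogomolov inequality, and Lemma~\ref{L:sylvester} is in the spirit of the bounds of du Plessis and Wall \cite{dPW} on Tjurina numbers. Bounding moduli by a generically generated normal sheaf, as in Lemma~\ref{L:deform}, follows Arbarello and Cornalba \cite{AC}. We quote the algebraicity theorem of Campana and P\u{a}un \cite{CaP}, which extends work of Bost \cite{Bo} and of Bogomolov and McQuillan \cite{BM}. Our bound on the degree of a leaf adapts Bost's slope method and the volume bounds of Nadel \cite{Nad} and Fujita \cite{Fu}.

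A dihedral cover of $\P^1$ gives $\ell-1$ vector bundles of rank two, and the proof studies how far they are from balanced. Section~\ref{S:dihedral} determines the local structure of a monogenic cover. Section~\ref{S:surface} shows that if a family of pencils has many more than $b/2$ moduli, then many of these bundles are unbalanced. Section~\ref{S:few} proves Theorem~\ref{T:few}. In Section~\ref{S:main} we show that a family with many unbalanced bundles is pulled back from a variety of small dimension, so that Section~\ref{S:few} applies to it.

\medskip\noindent{\bf Notation.} Varieties are irreducible, and $\zeta=e^{2\pi i/\ell}$. We write $\CC\to\P^1\times Z$ for a family of $G$-covers and $C$ for its fiber over a general point of $Z$. The curve $C$ is connected, because its monodromy group is a normal subgroup of $G$ containing a reflection. After shrinking $Z$, the discriminant is \'etale over $Z$ and $\CC$ is smooth over $Z$.

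\section{Dihedral algebras}\label{S:dihedral}

Let $\pi:X\to S$ be a $D_\ell$-cover. For $j\in\Z/\ell$, let $V_j$ be the summand of $\pi_*\O_X$ on which $\sigma$ acts by $\zeta^j$. Each $V_j$ is reflexive of rank two. The \emph{quadratic resolvent} $V_0$ is locally $\O_S[\sqrt F]$, where $F$ is an equation of the discriminant.

A point of $S$ is \emph{totally ramified} if $\sigma$ fixes a point above it. These points form a closed set of codimension at least two. Away from it, $X$ is \'etale over $\operatorname{Spec}V_0$, each $V_j$ is an invertible $V_0$-module, and multiplication identifies $V_i\otimes_{V_0}V_j$ with $V_{i+j}$. There the fibers of $(\pi_*\O_X)^\iota$ are products of algebras of rank at most two. So the monogenic condition is a restriction only at totally ramified points.

\begin{example}\label{X:universal}
Let $D_\ell$ act on $\C[\xi,\xi']$ by $\sigma\xi=\zeta^a\xi$, $\sigma\xi'=\zeta^{-a}\xi'$ and $\iota\xi=\xi'$, where $a\not\equiv 0 \pmod \ell$. The invariants form the polynomial ring on
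$$A=\xi^\ell+\xi'^\ell,\qquad u=\xi\xi'.$$
This is a parametrization with weights $\ell,2$ and discriminant $A^2-4u^\ell$. Its rank $\ell$ algebra is generated by $\xi+\xi'$.

Let $A$ and $u$ be coprime forms of degrees $\ell e$ and $2e$. A vector $(\dot A,\dot u)$ in the kernel of the differential of $(A,u)\mapsto A^2-4u^\ell$ satisfies $A\dot A=2\ell u^{\ell-1}\dot u$. Then $A$ divides $\dot u$, so the vector is zero. Hence the exponent is $(\ell+2)/2\ell=1/2+1/\ell$.
\end{example}

Every monogenic cover is locally pulled back from this example.

\begin{proposition}\label{P:local}
Let $p\in S$ be totally ramified, and suppose that $(\pi_*\O_X)^\iota$ is generated by one element at $p$. Then near $p$ the cover is the pullback of Example~\ref{X:universal}, for some $a$, along functions $A,u$ vanishing at $p$. The function $A^2-4u^\ell$ is a local equation of the discriminant.
\end{proposition}

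\begin{proof}
Let $R=\O_{S,p}$ and $R'=(\pi_*\O_X)_p$. By purity of the branch locus, a reflection fixes a point above $p$. So all of $D_\ell$ fixes that point, and $R'$ is local. Let $\m$ be its maximal ideal. For $c\in\Z/\ell$, let $E_c$ be the reduced divisor of $\operatorname{Spec}R'$ fixed by $\tau_c=\sigma^c\iota$. The $E_c$ are nonzero and have no common components, and $\operatorname{div}F=2\sum E_c$.

Let $z$ generate $(R')^\iota$, and put $z_i=\sigma^iz$. Then $\tau_cz_i=z_{c-i}$, so $z_i-z_j$ vanishes on $E_{i+j}$. A reflection acts on the $z_i$ as a product of $(\ell-1)/2$ transpositions. By the discriminant formula for tame ramification, $\prod_{i<j}(z_i-z_j)^2$ is therefore a unit times $F^{(\ell-1)/2}$. Each $c$ equals $i+j$ for exactly $(\ell-1)/2$ pairs, so comparing divisors gives
$$\operatorname{div}(z_i-z_j)=E_{i+j}\qquad(i\neq j).$$
Choose one of these differences $s_c$ with divisor $E_c$, and note that $\tau_cs_c=-s_c$.

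Let $I$ be the $D_\ell$-stable ideal generated by all the differences. Any three distinct elements of $\Z/\ell$ have the form $i+j$, $j+h$, $i+h$. The identity $z_i-z_h=(z_i-z_j)+(z_j-z_h)$ then shows that $I=(s_0,s_1)$. This ideal has height two, so $I/\m I$ has dimension two. Lift $I/\m I$ to a $D_\ell$-stable plane in $I$.

If $\sigma$ acted trivially on this plane, then $\tau_0$ and $\tau_1$ would act alike, hence both by $-1$. The plane would then vanish on $E_0$, which is impossible since $I$ has height two. So the plane has a basis $\xi,\xi'$ as in Example~\ref{X:universal}, and this defines $A,u\in R$.

The element $\xi-\tau_c\xi=\xi-\zeta^{-ac}\xi'$ vanishes on $E_c$ and does not lie in $\m I$, so it is a unit times $s_c$. Multiplying over $c$ and squaring shows that $A^2-4u^\ell$ is a unit times $F$. In particular it is squarefree. At the generic points of $F=0$, the map $(A,u)$ therefore meets the discriminant of Example~\ref{X:universal} transversally, at smooth points. So the finite free $R$-algebra $R\otimes_{\C[A,u]}\C[\xi,\xi']$ is regular in codimension one, and hence normal. Its map to $R'$ is generically a map of $D_\ell$-torsors, so it is an isomorphism.
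\end{proof}

\begin{example}\label{X:double}
Suppose the discriminant has multiplicity two along a codimension two component of the totally ramified locus. At a general point of this component, the quadratic resolvent is analytically $vv'=z^d$, with $\iota$ exchanging $v$ and $v'$. Its local fundamental group is $\Z/d$, so $\ell$ divides $d$. The cover is given by $\xi^\ell=v$, $\xi'^\ell=v'$ and $\xi\xi'=z^{d/\ell}$, and it is monogenic.
\end{example}

\begin{example}
Soundararajan's improvement comes from allowing a square factor, as in $A^2-4u^\ell=B^2F$. Fix forms $u,B,A_0$ in $x$ with $B^2\mid A_0^2-4u^\ell$, and move $A$ in the pencil $A=A_0+s^\ell B^2A_1$. Assume that $u,B,A_1$ are pairwise coprime and that $B$ and $F$ are squarefree. Away from $B=0$, the resulting cover of $\P^1\times\P^1$ is locally pulled back from Example~\ref{X:universal}. On $B=0$ it can be totally ramified only at $s=\infty$, where $F$ has double points. So Theorem~\ref{T:main} applies to families of these pencils.
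\end{example}

\section{Covers of $\P^1\times\P^1$}\label{S:surface}

In any family of $D_\ell$-covers, $V_j$ restricts on a general fiber to the pushforward of a torsion line bundle on a hyperelliptic curve. It has the same degree $-b/2$ as $V_0$, so its generic splitting type is
$$\O(-a_j)\oplus\O(a_j-b/2),\qquad a_j\leq b/4.$$

\begin{proposition}\label{P:surface}
Under the hypotheses of Theorem~\ref{T:main},
$$\sum_{j=1}^{\ell-1}a_j\leq\frac{\ell+1}{6}\,(2b-k+1).$$
\end{proposition}

Fix a general $t\in T$ and restrict the cover to $S=\P^1\times\P^1\times\{t\}$. The restriction is a $D_\ell$-cover with finitely many totally ramified points, and Proposition~\ref{P:local} holds on the total space at each of them. At such a point $p$, let $\nu_p$ be the colength of $(A,u)$ in $\O_{S,p}$. Put $\nu=\sum\nu_p$. We will bound $\nu$ from below and from above.

\subsection{Chern classes}

The $V_j$ are locally free on $S$. Restricting to general fibers of the two rulings shows that they all have the same first Chern class $c=(-b/2,-m/2)$.

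\begin{lemma}\label{L:chern}
We have $\sum_{j=1}^{\ell-1}c_2(V_j)=\nu(\ell^2-1)/12$.
\end{lemma}

\begin{proof}
The multiplication map $\Sym^2V_j\to V_{2j}$ is surjective away from the totally ramified points. Let $\lambda_j$ be the length of its cokernel. Its kernel is a line bundle with first Chern class $3c-c=2c$. Taking second Chern characters gives
$$\Big(\frac52c^2-4c_2(V_j)\Big)-\Big(\frac12c^2-c_2(V_{2j})\Big)=2c^2-\lambda_j.$$
Thus $4c_2(V_j)-c_2(V_{2j})=\lambda_j$, and $3\sum c_2(V_j)=\sum\lambda_j$.

We compute these lengths first in Example~\ref{X:universal}. For $0<i<\ell/2$, the eigenspace containing $\xi^i$ is generated over $V_0$ by $\xi^i$ and $\xi'^{\ell-i}$. Its square is generated by $\xi^{2i}$, $u^i\xi'^{\ell-2i}$ and $\xi'^{2\ell-2i}$. So the cokernel has basis $u^h\xi'^{\ell-2i}$ with $0\leq h<i$. Applying $\iota$ handles $\ell/2<i<\ell$. The total length is $\sum_i\min(i,\ell-i)=(\ell^2-1)/4$.

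The germ $(A,u):(S,p)\to(\A^2,0)$ is finite and flat of degree $\nu_p$, so pulling back multiplies lengths by $\nu_p$. Hence $\sum\lambda_j=\nu(\ell^2-1)/4$.
\end{proof}

\begin{lemma}\label{L:bog}
We have $c_2(V_j)\geq a_jm/2$.
\end{lemma}

\begin{proof}
For large $a'$, the bundle $V_j(a_j,a')$ has a nonzero section $\eta$. Whenever it does, $\eta\cdot\iota\eta$ is a nonzero section of $\O_S(2a_j,2a')$, so $a'\geq0$. Take $a'$ minimal. By the minimality of $a_j$ and $a'$, the section $\eta$ vanishes on no curve. Therefore
$$0\leq c_2(V_j(a_j,a'))=c_2(V_j)-\frac{a_jm}{2}-a'\Big(\frac b2-2a_j\Big),$$
and the lemma follows since $a_j\leq b/4$.
\end{proof}

\subsection{Derivatives of the discriminant}

\begin{lemma}\label{L:sylvester}
We have $(\ell-1)\nu\leq(2b-k+1)m$.
\end{lemma}

\begin{proof}
Choose affine coordinates $x,s$ on the two factors of $S$ so that no totally ramified point is at infinity and $x=\infty$ is not a component of the discriminant. Near $t$, the discriminant has an equation $F$ that is a polynomial of degree $b$ in $x$ and at most $m$ in $s$, with coefficients regular on $T$.

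At a totally ramified point, $F$ is a unit times $A^2-4u^\ell$ on the total space. So $F$ and all its first derivatives, including those along $T$, lie in $(A,u^{\ell-1})$. After restriction to $S$ they map to zero in
$$M=\bigoplus_p\O_{S,p}/(A,u^{\ell-1}),$$
which is a quotient of $\C[x,s]$ of dimension $(\ell-1)\nu$.

Let $P$ be the free $\C[s]$-module of polynomials of degree at most $2b-k$ in $x$. We claim that $P\to M$ is surjective. For any $s_1\in\C$, one of $F(x,s_1)$ and $F_s(x,s_1)$ is nonzero, because $F$ is squarefree on $S$. So $M/(s-s_1)M$ is spanned by $1,x,\dots,x^{b-1}$. Since $k\leq b$, the claim follows from Nakayama's lemma.

Fix a general $s_0$. Then $F(x,s_0)$ has distinct roots $p_1,\dots,p_b$, and the map to $\P^b$ has rank $k$ at $(s_0,t)$. Among the derivatives of $F$ along $s$ and $T$, we can thus choose $F_1,\dots,F_k$ that are linearly independent modulo $F$ at $s_0$. After reordering the roots, the matrix $(F_h(p_i,s_0))_{h,i\leq k}$ is invertible. Put $v=\prod_{i>k}(x-p_i)$, and consider the following $2b-k+1$ elements of $P$:
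$$x^iF\quad(0\leq i\leq b-k),\qquad x^iF_x\quad(0\leq i<b-k),\qquad vF_1,\dots,vF_k.$$

They are linearly independent at $s=s_0$. Indeed, suppose $gF+g'F_x+v\sum c_hF_h=0$ there, where $g,g'$ are polynomials with $\deg g'<b-k$. Evaluating at $p_{k+1},\dots,p_b$ gives $g'=0$. Evaluating at $p_1,\dots,p_k$ then gives $c_h=0$ for all $h$, and so $g=0$.

Their determinant is therefore a nonzero polynomial in $s$, of degree at most $(2b-k+1)m$. This degree is the dimension of the quotient of $P$ by their span. That quotient surjects onto $M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:surface}]
The three lemmas give
$$\frac m2\sum a_j\leq\frac{\ell^2-1}{12}\,\nu\leq\frac{\ell+1}{12}\,(2b-k+1)m,$$
and we divide by $m/2>0$.
\end{proof}

\begin{remark}\label{R:limit}
The monogenic hypothesis is used only in this section, to compare two local lengths. At each point, $\sum\lambda_j$ is $(\ell+1)/4$ times the colength of an ideal containing the derivatives of $F$. The comparison can fail at other singularities. If $F=x^3+s^6$ and the cover comes from a point of order $\ell$ on the associated elliptic curve, then every $\lambda_j$ is $3$, while the Jacobian ideal has colength $10$.
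\end{remark}

\section{Families with few parameters}\label{S:few}

In this section $G$ is any finite group generated by a conjugacy class of involutions. We fix a family $\CC\to\P^1\times Z$ and shrink $Z$ freely. The term $b/2$ in Theorem~\ref{T:few} comes from the next lemma, where each branch point contributes at most $1/2$.

\begin{lemma}\label{L:deform}
Let $h:\CC\to Y$ be a dominant equivariant morphism to a smooth $G$-variety. Let $\F\subset T_Y$ be a $G$-stable subsheaf such that $Q=T_Y/\F$ is locally free along $h(C)$, and write $Q_C=h^*Q|_C$. Suppose that for each reflection $\tau$ there is a nonzero rational function $\chi$ on $Y$, killed by $\F$, with $\tau\chi=-\chi$. Then
$$k\leq\frac b2+\frac{\deg Q_C}{|G|}+\rk Q.$$
\end{lemma}

\begin{proof}
Let $C$ lie over the general point $z$, and let $R$ be the ramification divisor of $\pi:C\to\P^1$. Let $Q'$ be the sheaf of rational sections of $Q_C$ generated by $Q_C$ and the image of $T_C(R)$. Define vector bundles on $\P^1$ by
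$$E_0=(\pi_*Q_C)^G\subset E=(\pi_*Q')^G.$$

At a point above the $i$th branch point, let $q_i$ be the dimension of the $(-1)$-eigenspace of inertia on the fiber of $Q_C$. The map $\pi^*E_0\to Q_C$ has cokernel of length $q_i$ at each of these $|G|/2$ points. Hence $\deg E_0=\deg Q_C/|G|-\sum q_i/2$.

The quotient $E/E_0$ has length at most one at each branch point. If $q_i=0$ it has length zero, because inertia acts by $-1$ on the tangent line to $C$, which must then map to zero in the fiber of $Q_C$. Therefore
$$\deg E\leq \frac{\deg Q_C}{|G|}+\frac b2.$$

Near a ramification point, choose a coordinate $y$ with $y^2=x-p$, where $p$ is the position of the branch point as a function on $Z$. A vector $w\in T_zZ$ lifts along $C$ to $w-\frac{w(p)}{2y}\partial_y$, and $\partial_x$ lifts to $\frac{1}{2y}\partial_y$. So both $T_zZ$ and the vector fields on $\P^1$ give global sections of $E$. These generate $E$ generically, because $h$ is dominant. Thus all summands of $E$ have nonnegative degree, and $h^0(E)=\deg E+\rk Q$.

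Suppose $w$ gives the zero section. Then its lift kills $\chi\circ h$ along $C$. At a ramification point fixed by $\tau$, we have $\chi\circ h=y^dg$ with $g$ a unit, since $z$ is general. The integer $d$ is odd because $\tau\chi=-\chi$. The logarithmic derivative of $\chi\circ h$ along the lift is
$$-\frac{d\,w(p)}{2y^2}+O(1/y),$$
so $w(p)=0$. Hence the kernel of $T_zZ\to H^0(E)$ lies in the kernel of the differential of $Z\to\P^b$, and $k\leq h^0(E)$.
\end{proof}

We will take for $\F$ the part of $T_Y$ of large slope. Its leaves have small degree, so a large group cannot preserve them. The facts we need about slopes are in Section~\ref{S:appendix}.

\begin{proposition}\label{P:few}
Let $L\subset\C(\CC)$ be a $G$-stable subfield containing $\C$, on which $G$ acts faithfully. Let $G_0\subset G$ be a subgroup with $|G_0|\geq8^r$. Suppose $L$ is algebraic over $\C(t_1,\dots,t_r)$, where $t_i\in L$ is fixed by $G_0$ and has degree at most $e_i|G|$ on $C$. Then
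$$k\leq\frac b2+3|G_0|^{-1/r}(e_1+\dots+e_r)+r.$$
\end{proposition}

\begin{proof}
Discarding some $t_i$ only lowers the bound, so we may assume they form a transcendence basis. By continuity, we may assume the $e_i$ are positive and rational. Put $e=\sum e_i$ and $\theta=|G_0|^{-1/r}\leq 1/8$.

Choose a smooth projective $G$-variety $Y$ with function field $L$ on which $(t_i):Y\to(\P^1)^r$ is a morphism. After shrinking $Z$, we have a dominant equivariant morphism $h:\CC\to Y$. Only finitely many divisors of $\CC$ have image of codimension at least two, since they lie in the locus where $h$ is not smooth. Their valuations restrict to divisorial valuations of $L$. Replace $Y$ by a higher model on which these valuations have divisorial centers, and shrink $Z$ again. The general curve $h(C)$ now avoids any given closed set of codimension two in $Y$.

The class $\gamma=h_*[C]/|G|$ is $G$-invariant and nonnegative on effective divisors. Let $\F$ be the largest term of the Harder--Narasimhan filtration of $T_Y$ whose slopes with respect to $\gamma$ all exceed $3\theta e/r$. It is $G$-stable, and $Q=T_Y/\F$ is torsion free with $c_1(Q)\cdot\gamma\leq3\theta e$. By Lemma~\ref{L:deform}, it suffices to find the functions $\chi$. They exist if $\F=0$, so let $d=\rk\F>0$.

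We have $\mu_{\min}(\wedge^2\F)\geq2\mu_{\min}(\F)>\mu_{\max}(Q)$, so the map $\wedge^2\F\to Q$ induced by the Lie bracket vanishes. By Theorem~\ref{T:quoted}, $\F$ is a foliation with algebraic leaves. The group $G$ acts on the function field of the space of leaves. If it acts nontrivially, then so does every reflection, since the reflections are conjugate and generate $G$. In that case the functions $\chi$ exist.

Otherwise $G$ preserves the closure $V$ of a general leaf, and we derive a contradiction. Let $H=\sum e_i^{-1}t_i^*\O(1)$, so that $H\cdot\gamma\leq r$. For some set $J$ of $d$ indices, the projection $V\to(\P^1)^J$ is generically finite. It is $G_0$-invariant and $G_0$ acts generically freely on $V$, so its degree is at least $|G_0|$. Hence
$$H^d\cdot V\geq\frac{d!\,|G_0|}{\prod_{i\in J}e_i}\geq d!\,|G_0|\Big(\frac de\Big)^d.$$
Lemma~\ref{L:leaf} now gives
$$\mu_{\min}(\F)\leq\frac{d+1}{(d!)^{1/d}}\cdot\Big(\frac rd\Big)^2\theta^{r/d}\cdot\frac er.$$
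The first factor is less than $3$. The second is at most $\theta$, since $x^2\leq8^{x-1}$ for $x\geq1$. So $\mu_{\min}(\F)<3\theta e/r$, contrary to the choice of $\F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:few}]
The variety $\CC$ maps rationally and equivariantly to the given \'etale cover. Let $L$ be the function field of the closure of its image, on which $G$ acts freely. Apply Proposition~\ref{P:few} with $G_0=G$.
\end{proof}

\section{Main Theorem}\label{S:main}

We return to $G=D_\ell$. Let $K=\C(Z)$. For $j\neq0$, choose a nonzero section $\eta_j$ of $V_j(a_j)$ on $\P^1_K$, and put
$$\phi_j=\eta_j/\iota\eta_j\in\C(\CC).$$
Then $\sigma\phi_j=\zeta^{2j}\phi_j$ and $\iota\phi_j=\phi_j^{-1}$, and $\phi_j$ has degree at most $a_j|G|$ on $C$. Only a few of the functions that come from unbalanced bundles can be independent.

\begin{lemma}\label{L:dependent}
If the $\phi_j$ for $j\in J$ are algebraically independent over $\C$, then
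$$\sum_{j\in J}\Big(\frac b2-2a_j\Big)\leq b.$$
\end{lemma}

\begin{proof}
Choose the coordinate $x$ so that the generic cover is unramified at $\infty$. Write its quadratic resolvent as $y^2=f$, with $f\in K[x]$ squarefree of degree $b$. View $\eta_j$ as a function whose only poles lie above $\infty$ and have order at most $a_j$. With $d$ denoting the differential over $\C$, put
$$\omega_j=y\,(\iota\eta_j\,d\eta_j-\eta_j\,d\,\iota\eta_j)=y\,\eta_j\,\iota\eta_j\,\frac{d\phi_j}{\phi_j}.$$
This form is $G$-invariant. Expand it in $dx$ and the differentials of a transcendence basis of $K$. The coefficients lie in $K(x)$. They are regular at the finite points with $f\neq0$ and have a pole of order at most $b/2+2a_j$ at $\infty$.

Consider a point above a zero of $f$, with inertia generated by $\tau$. Locally $\eta_j=g+yg'$ with $g,g'$ regular and $\tau$-invariant, and $\iota\eta_j$ is a root of unity times $g-yg'$. Up to this constant,
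$$\omega_j=gg'\,df+2f(g\,dg'-g'\,dg).$$
So the coefficients of $\omega_j$ are polynomials in $x$, and $\omega_j$ is a multiple of $df$ modulo $f$.

It follows that the coefficients of $\bigwedge_{j\in J}\omega_j$ are divisible by $f^{|J|-1}$. They have degree at most $\sum_{j\in J}(b/2+2a_j)$, and by independence they are not all zero. Therefore $(|J|-1)b\leq\sum_{j\in J}(b/2+2a_j)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Apply Lemma~\ref{L:deform} to $\phi_j:\CC\to\P^1$ with $\F=0$. This gives $k\leq b/2+2a_j+1$ for each $j$. Proposition~\ref{P:surface} then gives
$$(\ell-1)\Big(3k-3-\frac{3b}2\Big)\leq(\ell+1)(2b-k+1),$$
which rearranges to \eqref{E:first}.

To prove \eqref{E:second}, let $U$ be the set of nonzero $j\in\Z/\ell$ with $b/2-2a_j\geq b/r$.

First suppose $|U|<\ell/r$. Then more than $\ell-1-\ell/r$ indices have $a_j>\frac b4(1-\frac2r)$. By Proposition~\ref{P:surface},
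$$2b-k+1\geq\frac{3b}2\Big(1-\frac2r\Big)\Big(1-\frac1r-\frac2\ell\Big)\geq\frac{3b}2\Big(1-\frac3r-\frac2\ell\Big).$$
Since $\ell\geq r^{3r}\geq6r$, we obtain $k\leq b/2+5b/r+1$.

Now suppose $|U|\geq\ell/r$. By the Cauchy--Davenport theorem, the $r$-fold sum of $U\cup\{0\}$ has at least $\min(\ell,r|U|+1)=\ell$ elements. So for each $c\in\Z/\ell$ there is a product $\psi_c$ of at most $r$ of the $\phi_j$, with indices in $U$ summing to $c$. The functions
$$t_c=\psi_1\psi_c/\psi_{c+1}\qquad(c\in\Z/\ell)$$
are fixed by $\sigma$ and have degree at most $\frac{3rb}{4}|G|$ on $C$. Their product is $\psi_1^\ell$.

Let $L$ be the field generated over $\C$ by $\psi_1$ and the $t_c$. It is $G$-stable, because $\iota$ inverts each generator and $\sigma\psi_1=\zeta^2\psi_1$. The action is faithful, since every nontrivial normal subgroup of $G$ contains $\sigma$. The field $L$ is algebraic over the subfield generated by the $t_c$, and it has transcendence degree at most $r$ by Lemma~\ref{L:dependent}. So it is algebraic over the subfield generated by some $r$ of the $t_c$.

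We have $\ell\geq r^{3r}\geq8^r$, so Proposition~\ref{P:few} applies with $G_0=\langle\sigma\rangle$. It gives
$$k\leq\frac b2+3\ell^{-1/r}\cdot r\cdot\frac{3rb}4+r\leq\frac b2+\frac{9b}{4r}+r.$$
Thus \eqref{E:second} holds in both cases.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{C:dihedral} and \ref{C:few}]
The weights define an action of $\C^*$ on the complement of $\Delta=0$. The loop traced by an orbit is central in the fundamental group, and $G$ has trivial center. So the action lifts to the cover and commutes with $G$.

Let $T$ be the vector space of tuples of forms on $\P^1\times\P^1$ of bidegrees $(w_ie,w_i)$. Over each standard affine chart, the evaluation map $\A^2\times T\to\A^N$ is smooth and surjective with connected fibers. The pullbacks of the parametrization glue, by means of the $\C^*$-action, to a $G$-cover of $\P^1\times\P^1\times T$. Its discriminant has bidegree $(De,D)$, and it has $k(e)$ moduli over $\P^1\times T$. It is monogenic in codimension two if the parametrization is.

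Apply Theorem~\ref{T:main} or Theorem~\ref{T:few}, divide by $De$, and let $e\to\infty$. In Theorem~\ref{T:main}, the largest admissible $r$ is asymptotic to $\log\ell/(3\log\log\ell)$. The lower bound for $\beta_\ell$ is Example~\ref{X:universal}. The statements about $S_n$ follow from Stirling's formula.
\end{proof}

\section{Appendix: Foliations with positive slope}\label{S:appendix}

Let $Y$ be a smooth projective variety, and let $\gamma$ be a curve class that is nonnegative on all effective divisors. The \emph{slope} of a nonzero torsion free sheaf $\mathcal E$ is $c_1(\mathcal E)\cdot\gamma/\rk\mathcal E$. We write $\mu_{\max}(\mathcal E)$ for the largest slope of a nonzero subsheaf, and $\mu_{\min}(\mathcal E)$ for the smallest slope of a nonzero torsion free quotient. Tensor operations are followed by taking reflexive hulls. A \emph{foliation} is a saturated subsheaf of $T_Y$ closed under the Lie bracket.

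\begin{theorem}[{\cite[Sections 2 and 4]{GKP}, \cite[Theorem 1.1 and Section 2]{CaP}}]\label{T:quoted}
Torsion free sheaves on $Y$ have unique Harder--Narasimhan filtrations with respect to $\gamma$, and $\mu_{\max}$ and $\mu_{\min}$ are additive on tensor products. A foliation $\F$ with $\mu_{\min}(\F)>0$ has algebraic leaves.
\end{theorem}

\begin{lemma}\label{L:leaf}
Let $\F$ be a foliation of rank $d$ with $\mu=\mu_{\min}(\F)>0$. Let $H$ be the pullback of an ample $\mathbb Q$-divisor under a generically finite morphism. Then the closure $V$ of a very general leaf satisfies
$$(H^d\cdot V)^{1/d}\leq\frac{d+1}{d}\cdot\frac{H\cdot\gamma}{\mu}.$$
\end{lemma}

\begin{proof}
Let $q$ be large and divisible, and put $W=H^0(Y,qH)$. Where $\F$ is a subbundle, let $K_i\subset W\otimes\O_Y$ be the kernel of the map taking jets of order less than $i$ along the leaves. Extend $K_i$ to a saturated subsheaf on $Y$. The quotient $K_i/K_{i+1}$ embeds in $\O(qH)\otimes\Sym^i\F^*$. So it has rank $\rho_i\leq\binom{i+d-1}{d-1}$, and by Theorem~\ref{T:quoted} its degree is at most $\rho_i(qH\cdot\gamma-i\mu)$.

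The $K_i$ stabilize at some $K_\infty$. The quotient of $W\otimes\O_Y$ by $K_\infty$ is generated by global sections, so its degree is nonnegative. With $\rho=\sum\rho_i$, this gives
$$\mu\sum_i i\rho_i\leq q\rho\,H\cdot\gamma.$$

The number $\rho$ is the dimension of the restriction of $W$ to $V$. By Stein factorization, $H$ is pulled back from an ample divisor under a birational morphism to a normal variety, and this morphism is birational on $V$. Hence $\rho=(H^d\cdot V+o(1))\,q^d/d!$.

The sum $\sum i\rho_i$ is smallest when the $\rho_i$ with small $i$ are as large as allowed. Therefore
$$\frac1\rho\sum_i i\rho_i\geq\Big(\frac d{d+1}-o(1)\Big)(d!\,\rho)^{1/d}=\Big(\frac d{d+1}-o(1)\Big)\,q\,(H^d\cdot V)^{1/d}.$$
Combine the two inequalities and let $q\to\infty$.
\end{proof}

\end{document}
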